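# Only Cohen and random: Suslin ccc forcing and quotients of power sets

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $I$ be a σ-ideal on a set $X$. Which simply definable forcing notions can be equivalent to $\mathcal P(X)/I$?

Gitik and Shelah excluded Cohen and random forcing [GS1], Hechler forcing [GS2], and the product of Cohen and random forcing [GS3]. Shelah excluded amoeba forcing [S4]. Further combinations of Cohen and random forcing were treated by Kumar and Shelah [KS]; see also [Fr]. Shelah posed the general question [S2, Problem 4.13]:

> Can $\mathcal P(X)/I$ be a Suslin ccc forcing generated by one real?

We answer this by determining which reals a Suslin ccc quotient can add, whether or not it is generated by one real.

A ccc poset $Q\subseteq\omega^\omega$ is *Suslin* if its domain, order and incompatibility relation are analytic. Our ZFC result uses one more definability condition.

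**(T)** The set of triples of conditions with no common extension is analytic.

Condition (T) holds whenever compatible pairs have greatest lower bounds given by a Borel function. So it holds for Cohen, random, Hechler, amoeba and eventually different forcing, and for finite support products of countably many of these. It also holds whenever the set of maximal antichains is analytic ("very Suslin" forcing). Indeed, three conditions have no common extension exactly when, in some maximal antichain, each member is incompatible with one of the three.

**Theorem 1.** *Suppose $B=\mathcal P(X)/I$ is atomless and isomorphic to the completion of a Suslin ccc forcing $Q$. Assume either that $Q$ satisfies (T) or that projective determinacy (PD) holds. Then one of the following holds.*

1. *$B$ is a measure algebra.*
2. *Every countably generated complete subalgebra of $B$ has a countable dense subset. Thus every real added by $B$ lies in a Cohen extension.*

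*In particular, $B$ is not generated by one real.*

So Shelah's question has a negative answer in ZFC for forcings satisfying (T), and under PD for all Suslin ccc forcings. I do not know whether (T) can be dropped in ZFC.

Both alternatives occur. If one adds $2^\kappa$ random or Cohen reals to a model with a measurable cardinal $\kappa$, then, by the classical results of Solovay and Prikry, a quotient of $\mathcal P(\kappa)$ is the algebra adding $\mathfrak c$ random or Cohen reals. These forcings are Suslin ccc and satisfy (T).

The main new tool is a minimax theorem for Baire category. For a binary relation $R$, let $\mathfrak b(R)$ be the least size of a set $F$ for which no $z$ satisfies $y\,R\,z$ for all $y\in F$. Let $\mathfrak d(R)$ be the least size of a set $D$ such that every $y$ satisfies $y\,R\,z$ for some $z\in D$. The value is $\infty$ if there is no such set. As usual, $\mathcal M$ is the meager ideal.

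**Theorem 2.** *Let $R\subseteq\omega^\omega\times\omega^\omega$.*

- *(a) If $R$ is Borel, then $\min(\mathfrak b(R),\mathfrak d(R))\le\operatorname{non}(\mathcal M)$.*
- *(b) The same holds if $R$ is $\Sigma^1_1(a)$ and $a^\#$ exists.*
- *(c) Under PD, if $R$ is $\boldsymbol\Sigma^1_2$, then $\min(\mathfrak b(R),\mathfrak d(R))\le\max(\operatorname{non}(\mathcal M),\aleph_3)$.*

We apply Theorem 2 to a relation between $Q$-names. Because every function on $X$ is a name, both cardinals of that relation can be pushed above the completeness of $I$. Theorem 2 limits this.

Stronger conditions are smaller throughout.

## 2. The minimax theorem

A *strategy* is a pair $(P,\dot y)$, where $P$ is a countable poset and $\dot y$ names an element of $\omega^\omega$. Strategies are coded by reals.

The filters on $P$ that are generic over a fixed countable model containing the code form a Polish space. A condition $p$ forces an analytic or coanalytic statement about $\dot y$ exactly when the statement holds of $\dot y^H$ for comeager many $H\ni p$. Forcing a Borel, analytic or coanalytic statement is a property of the same complexity, uniformly in codes and parameters [Ke, 16.1, 29.22].

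A *sample* of the strategy is a set $\{\dot y^H:H\in S\}$, where $S$ is an everywhere nonmeager set of filters and $|S|\le\operatorname{non}(\mathcal M)$.

### 2.1. Borel relations

**Theorem 3 (category minimax).** *For Borel $R$, exactly one of the following holds.*

- *(I) There is a strategy $(P,\dot y)$ such that $P\Vdash\neg(\dot y\,R\,z)$ for every real $z$.*
- *(II) There is a strategy $(P,\dot z)$ such that, for every real $y$, some condition forces $y\,R\,\dot z$.*

The counting of types below is in the spirit of Stern's analysis of Borel sets in collapse extensions [St].

*Proof.* The alternatives exclude each other by the Kuratowski–Ulam theorem. Both are $\Sigma^1_2$ in a code for $R$, so both are absolute to forcing extensions.

For an arbitrary poset $P$, a condition $p$ and a name $\dot z$ for a real, define
$$\operatorname{tp}_0(P,p,\dot z)=\{u\in\omega^{<\omega}:p\Vdash u\subseteq\dot z\},$$
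and, for $\alpha>0$,
$$\operatorname{tp}_\alpha(P,p,\dot z)=\big\langle\big(\operatorname{tp}_\beta(P,p,\dot z),\ \{\operatorname{tp}_\beta(P,q,\dot z):q\le p\}\big):\beta<\alpha\big\rangle .$$
For each $\alpha$ the possible values form a set, although $P$ ranges over a proper class.

For each Borel $A$ there is $\alpha<\omega_1$ with the following property: for every fixed $(P',p',\dot y)$, the truth of
$$(p',p)\Vdash_{P'\times P}(\dot y,\dot z)\in A$$
depends only on $\operatorname{tp}_\alpha(P,p,\dot z)$. This follows by induction on $A$. For basic clopen rectangles take $\alpha=0$. For countable intersections take the supremum. For complements add one, since a condition forces a negation exactly when no extension forces the statement.

Fix such an $\alpha$ for the complement of $R$. Choose a representative $(P_i,p_i,\dot z_i)$ of each $\alpha$-type. Let $P^*$ be the lottery sum of the posets $P_i{\restriction}p_i$, and let $\dot z^*$ be the name equal to $\dot z_i$ on the $i$th summand. Let $C=\operatorname{Coll}(\omega,|P^*|)$.

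Suppose (II) fails. Then it fails in $V^C$, where $(P^*,\dot z^*)$ is a strategy. So there is a $C$-name $\dot y$ with
$$C\times P^*\Vdash\neg(\dot y\,R\,\dot z^*).$$
Every $\alpha$-type occurs in $P^*$. Hence $C\times P\Vdash\neg(\dot y\,R\,\dot z)$ for every poset $P$ and every $P$-name $\dot z$ for a real.

Take $P=C$. The conclusion says that in $V^C$ the now countable poset $C$, with the name $\dot y$, witnesses (I). By absoluteness, (I) holds in $V$. ∎

In case (I), a sample witnesses $\mathfrak b(R)\le\operatorname{non}(\mathcal M)$. In case (II), a sample witnesses $\mathfrak d(R)\le\operatorname{non}(\mathcal M)$. This proves Theorem 2(a).

### 2.2. Proof of Theorem 2(b)

Assume $\mathfrak b(R)>\operatorname{non}(\mathcal M)$. We find $\aleph_1$ strategies that jointly do the work of (II).

Fix trees $T(y,z)$, uniformly recursive in $a,y,z$, such that $y\,R\,z$ iff $T(y,z)$ is ill-founded. For a countable linear order $\ell$, put

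> $y\,R_\ell\,z$ iff $y\,R\,z$ or $\ell$ embeds into the Kleene–Brouwer order of $T(y,z)$.

This relation is analytic in $(\ell,y,z)$. If $\ell$ is a well-order, then $R_\ell$ is Borel. If $\ell$ is ill-founded, then $R_\ell=R$.

Let $\alpha$ be an infinite countable ordinal. Since $R\subseteq R_\alpha$, alternative (I) fails for $R_\alpha$, so (II) holds. By Shoenfield absoluteness, $\operatorname{Coll}(\omega,\alpha)$ forces over $L[a]$ that (II) holds for $R_\alpha$. Take the $L[a]$-least name $(\dot P,\dot z)$ for a witness, with $\dot P$ forced to have domain $\omega$. The iteration $\operatorname{Coll}(\omega,\alpha)*\dot P$ gives a strategy $(P_\alpha,\dot z_\alpha)$, uniformly definable in $L[a]$ from $a$ and $\alpha$.

This strategy witnesses (II) for $R_\alpha$ in $V$. Indeed, given $y$, choose $g\subseteq\operatorname{Coll}(\omega,\alpha)$ generic over $L[a,y]$, in a forcing extension if necessary. Being a witness is a $\Pi^1_1$ property, so $(\dot P,\dot z)^g$ is still a witness in $L[a,y][g]$. Hence some condition of the iteration forces $y\,R_\alpha\,\dot z_\alpha$.

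Now let $\ell$ be any linear order on $\omega$. Form the Ehrenfeucht–Mostowski model given by $a^\#$ with indiscernibles of order type $\ell+\omega$. It is an $\omega$-model. In it, evaluate the definition of $(P_\alpha,\dot z_\alpha)$ at the first indiscernible of the final $\omega$-block. The result is a strategy $(P^\ell,\dot z^\ell)$. Its code is a Borel function of $\ell$, and isomorphic orders give isomorphic strategies.

Fix $y$. The set
$$W_y=\{\ell:\text{some condition of }P^\ell\text{ forces }y\,R_\ell\,\dot z^\ell\}$$
is analytic and invariant under isomorphism. It contains all well-orders. For if $\ell$ has type $\beta$, then $(P^\ell,\dot z^\ell)\cong(P_\alpha,\dot z_\alpha)$, where $\alpha\ge\beta$ is the $\beta$th Silver indiscernible, and $R_\alpha\subseteq R_\beta$.

Say $W_y$ is $\Sigma^1_1(x)$. The indices of $x$-recursive members of $W_y$ with no $\Delta^1_1(x)$ descending sequence form a $\Sigma^1_1(x)$ set. The indices of $x$-recursive well-orders do not. So one of these members is ill-founded. By Harrison's theorem [Ha], it has order type
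$$\omega_1^x\cdot(1+\eta)+\beta$$
for some $\beta<\omega_1^x$, where $\eta$ is the order type of the rationals.

There are only $\aleph_1$ order types $\gamma\cdot(1+\eta)+\beta$ with $0<\gamma<\omega_1$ and $\beta<\omega_1$. Choose one $\ell$ of each type, and a sample of each corresponding strategy. For every $y$, one of the chosen orders lies in $W_y$, and for that order $R_\ell=R$. So the union of the samples witnesses $\mathfrak d(R)\le\operatorname{non}(\mathcal M)$. ∎

### 2.3. Proof of Theorem 2(c)

This part is needed only when (T) fails. It uses Vopěnka forcing on a Turing cone, a technique familiar from the work of Woodin and Hjorth.

Let $R$ be $\Sigma^1_2(a)$ and assume $\mathfrak b(R)>\operatorname{non}(\mathcal M)$. PD provides sharps for all reals. We first show:

$(*)$ For every strategy $(P,\dot y)$ there is $z$ with $P\Vdash\dot y\,R\,z$.

Choose $z$ that $R$-bounds a sample. Comeager many filters are generic over $L[a,P,\dot y,z]$, so each condition belongs to such a filter used in the sample. Shoenfield absoluteness now gives $(*)$.

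The existence of such a $z$ is $\Sigma^1_2$ in $a$ and a code for the strategy. So $z$ can be found in any inner model containing these.

**Local strategies.** For $w\ge_T a$, let $H_w=\mathrm{HOD}_a^{L[w]}$ and $\lambda_w=\aleph_3^{L[w]}$. Let $C_w=\lambda_w^{<\omega}$ be the collapse.

Vopěnka's theorem [Je, Ch. 15] gives a canonical pair $(P_w,\dot y_w)\in H_w$, with $P_w$ of size at most $\lambda_w$ there, such that every real of $L[w]$ is $\dot y_w^{\,h}$ for some $H_w$-generic $h\in L[w]$. By $(*)$, $H_w$ contains a $C_w$-name $\dot z_w$ such that
$$H_w\models\ C_w\times P_w\Vdash\dot y_w\,R\,\dot z_w .$$
Take the least such name. By mutual genericity, $C_w\Vdash y\,R\,\dot z_w$ for every real $y\in L[w]$.

For $s\in C_w$, let $Z_w(s)$ be the longest initial segment of $\dot z_w$ of length at most $|s|$ that $s$ decides.

For $y\in L[w]$, take the least name in $\mathrm{HOD}_{a,y}^{L[w]}$ for a branch of the Shoenfield tree witnessing $y\,R\,\dot z_w$. Let $\sigma_w^y(s)$ be the least extension of $s$ deciding the first $|s|$ values of this branch and of $\dot z_w$.

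Say that a sequence $g$ *follows* a function $\sigma$ if $\sigma(g{\restriction}n)\subseteq g$ for infinitely many $n$. Every $g\in\lambda_w^\omega$ that follows $\sigma^y_w$ produces a branch of the tree, and therefore
$$y\ R\ \bigcup_n Z_w(g{\restriction}n).\tag{1}$$
In $L[w]$, the function $Z_w$ is uniformly definable from $a$, and $\sigma_w^y$ from $a$ and $y$.

**The limit.** Consider the functions $w\mapsto F(w)<\lambda_w$ that are defined on a Turing cone by evaluating in $L[w]$ a fixed formula with a fixed real parameter. Identify two such functions if they agree on a cone, and call the resulting set $\Lambda$.

By PD and Martin's cone theorem, comparison on a cone well-orders $\Lambda$. Truth in $L[w]$ can be read from $w^\#$, so this comparison is $\boldsymbol\Sigma^1_4$ on codes. Under PD, every $\boldsymbol\Sigma^1_4$ well-founded relation has rank below $\aleph_4$. (Such relations are $\boldsymbol\delta^1_3$-Suslin, $\boldsymbol\delta^1_3\le\aleph_3$, and the Kunen–Martin theorem applies; see [Mo].) Hence $|\Lambda|\le\aleph_3$.

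For $s\in\Lambda^{<\omega}$, the value $Z_w(s(w))$ is constant on a cone. Call it $Z(s)$. For each real $y$, the sequence $\sigma_w^y(s(w))$ has constant length on a cone, and it defines an extension $\sigma^y(s)\in\Lambda^{<\omega}$ of $s$. Countably many cones have a common subcone. So (1) gives
$$y\ R\ \bigcup_nZ(g{\restriction}n)\qquad\text{whenever }g\in\Lambda^\omega\text{ follows }\sigma^y .$$
Note that $Z$ does not depend on $y$.

It remains to find a small set of sequences containing a follower of every $\sigma^y$. For each finite $k$ there is a subset of $\omega_k^\omega$, of size at most $\max(\aleph_k,\operatorname{non}(\mathcal M))$, containing a follower of every $\sigma:\omega_k^{<\omega}\to\omega_k^{<\omega}$ with $s\subseteq\sigma(s)$. For $k=0$ take a nonmeager set. For $k>0$, each $\sigma$ has an infinite closure point below $\omega_k$, so take the union of the sets obtained inductively for the infinite ordinals below $\omega_k$.

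Applying $Z$ to such a set for $\Lambda$ gives $\mathfrak d(R)\le\max(\aleph_3,\operatorname{non}(\mathcal M))$. ∎

## 3. Suslin quotients

A *Maharam algebra* is a complete Boolean algebra with a strictly positive continuous submeasure $\nu$. Continuity implies that $\nu(a_n)\to0$ whenever $\limsup a_n=0$, and in particular along disjoint sequences. Put
$$\varepsilon(a)=\inf_k\ \sup\Big\{\min_{i<k}\nu(a_i):a_0,\dots,a_{k-1}\le a\text{ are disjoint}\Big\}.$$

For a function $h$ with $2\le h(n)\le\omega$, let $\mathfrak b_h$ and $\mathfrak d_h$ be the two cardinals of the relation "eventually different" on $\prod_nh(n)$. We write this relation as $\ne^*$. Its sections are meager, so
$$\mathfrak b_h\le\operatorname{non}(\mathcal M),\qquad\operatorname{cov}(\mathcal M)\le\mathfrak d_h.\tag{2}$$

We use the following known results.

**(F1)** (Judah–Shelah [JS].) A Suslin ccc forcing, reinterpreted, is Suslin ccc in every forcing extension. Being a countable predense set is a conjunction of a $\Sigma^1_1$ and a $\Pi^1_1$ property, hence absolute.

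**(F2)** (Shelah [S1, 1.12 and the proof of 1.14].) If a condition of a Suslin ccc forcing forces that $\dot\tau\in\omega^\omega$ is unbounded over $V$, then for some Borel function $\Phi$ it forces that $\Phi(\dot\tau)$ is Cohen over $V$.

**(F3)** (Veličković [Ve]; see also Farah–Zapletal [FZ].) The completion of a weakly distributive Suslin ccc forcing is a Maharam algebra.

**(F4)** (Kalton–Roberts [KR].) In a Maharam algebra, if $a\ne0$ and $\varepsilon(a)=0$, then the algebra below $a$ is a measure algebra.

**(F5)** (Miller, Bartoszyński; see [BJ, §2.4].) For $h\equiv\omega$, both inequalities in (2) are equalities.

**(F6)** (Ulam, Solovay, Kunen; see [Je].) If an uncountable $\kappa$ carries a proper $\kappa$-complete σ-saturated ideal containing the singletons, then $\kappa$ is weakly inaccessible and every real has a sharp.

From now on, $X,I,B,Q$ are as in Theorem 1. Members of $I$ are called *null*. Fix a representative $X_q\subseteq X$ of each $q\in Q$. For a function $f$ from $X$ to a Polish space, put
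$$B_f=\{[f^{-1}(A)]:A\text{ Borel}\}.$$
By the ccc, these are exactly the countably generated complete subalgebras of $B$.

A *code* is an array $(q_{n,i},u_{n,i})_{n,i<\omega}$ such that:

- $u_{n,i}\in\omega^n$;
- each set $\{q_{n,i}:i<\omega\}$ is predense in $Q$;
- conditions with incomparable labels $u_{n,i}$ are incompatible.

The set of codes is $\boldsymbol\Sigma^1_2$. A code determines a $Q$-name $\dot f$ for a real. It also determines a function $f:X\to\omega^\omega$ modulo $I$, by requiring $f(x){\restriction}n=u_{n,i}$ almost everywhere on $X_{q_{n,i}}$. Every function $X\to\omega^\omega$ has a code.

**Lemma 4.** *If $B_f$ is not a Maharam algebra, then $|f[X]|\ge\operatorname{non}(\mathcal M)$.*

*Proof.* We may assume $f:X\to2^\omega$.

Suppose first that $B_f$ is not weakly distributive. Then some condition forces a Borel function of $\dot f$ to be unbounded. By (F2), it forces some Borel function $\Phi(\dot f)$ to be Cohen. So $\Phi[f[X]]$ is contained in no meager Borel set, and the inequality follows.

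Now suppose $B_f$ is weakly distributive. We show that it is Maharam. Let $J$ be the ideal of Borel sets $A$ with $f^{-1}(A)\in I$. Weak distributivity and the ccc imply that compact sets are dense in $\mathrm{Borel}/J$, and that every member of $J$ is contained in a $G_\delta$ member of $J$ [FZ, §1].

The set $\mathcal K$ of compact sets outside $J$ is analytic. Indeed, $K\in\mathcal K$ iff some condition is incompatible with every $q_{n,i}$ in the code of $f$ for which $K\cap[u_{n,i}]=\emptyset$.

If $\mathcal K$ were not $F_\sigma$, Hurewicz's theorem [Ke, 21.18] would give a Cantor set $\mathcal C$ of compact sets with $\mathcal C\setminus\mathcal K$ countable and dense in $\mathcal C$. Cover these countably many compact sets by a $G_\delta$ set $A\in J$. Then
$$\mathcal C\setminus\mathcal K=\{K\in\mathcal C:K\subseteq A\}$$
is a countable dense $G_\delta$ subset of $\mathcal C$, which is impossible.

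So $\mathcal K$ is Borel, and $(\mathcal K,\subseteq)$ is a Suslin ccc forcing with completion $B_f$. Apply (F3). ∎

## 4. The key inequality

Call $I$ *$\kappa$-uniform* if it is $\kappa$-complete and there is $\pi:X\to\kappa$ with null fibers. Then (F6) applies to the image of $I$ under $\pi$. Also, for each $\alpha<\kappa$ we have $\pi(x)>\alpha$ almost everywhere.

**Proposition 5.** *If $I$ is $\kappa$-uniform, then $\min(\mathfrak b_h,\mathfrak d_h)<\kappa$ for every $h$.*

*Proof.* Suppose $\mathfrak b_h,\mathfrak d_h\ge\kappa$.

**Case 1: $\operatorname{non}(\mathcal M)\le\kappa$.** Let $N$ be the set of codes for functions $X\to\prod_nh(n)$, and write $f_y$ for a function coded by $y$. On $N$ define
$$y\,R\,z\iff\{x:f_y(x)\ne^*f_z(x)\}\notin I .$$
Equivalently, there are $p\in Q$ and $m<\omega$ with the following property. Whenever $n>m$ and the labels $u^y_{n,i},u^z_{n,j}$ have the same last entry, the conditions $p,q^y_{n,i},q^z_{n,j}$ have no common extension. This definition is $\boldsymbol\Sigma^1_2$, and it is analytic under (T).

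Let $y_\alpha\in N$ for $\alpha<\kappa$. For each $x$, the set $\{f_{y_\alpha}(x):\alpha<\pi(x)\}$ has size less than $\kappa$. So we can choose $f(x)$ eventually different from all its members, and $f'(x)$ infinitely often equal to each of its members. Codes $z$ for $f$ and $z'$ for $f'$ then satisfy
$$y_\alpha\,R\,z\quad\text{and}\quad\neg(z'\,R\,y_\alpha)\qquad\text{for all }\alpha<\kappa.\tag{3}$$

Write $N$ as an increasing union of analytic sets $N_\xi$, $\xi<\omega_1$. For some $\xi$, every family of at most $\kappa$ codes has witnesses $z,z'$ to (3) in $N_\xi$. Otherwise, choose a counterexample for each $\xi$ and apply (3) to their union.

Pull $R{\restriction}N_\xi$ back along a continuous surjection $\omega^\omega\to N_\xi$. Both cardinals of the resulting relation exceed $\kappa$. By (F6), sharps exist and $\kappa>\aleph_3$. This contradicts Theorem 2(b) under (T), and Theorem 2(c) under PD.

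**Case 2: $\operatorname{non}(\mathcal M)>\kappa$.** Consider functions $f=g\circ\pi$, where $g$ maps $\kappa$ into a Polish space. By Lemma 4, each such $B_f$ is Maharam. Normalize its submeasure so that $\nu(1)=1$. The first and third steps below adapt classical arguments about real-valued measurable cardinals; see [Fr].

*Step 1: the bounding number $\mathfrak b$ is at most $\kappa$.* Otherwise take a $<^*$-increasing $g:\kappa\to\omega^\omega$ and put $f=g\circ\pi$. Let $m(n)$ be the least $k$ with $\nu[f(n)\le k]\ge1/2$.

For each $\alpha$ we have $g(\alpha)<^*f(x)$ almost everywhere. So $\nu[f(n)\le g(\alpha)(n)]\to0$, and hence $g(\alpha)<^*m$. Thus $f(x)<^*m$ for every $x$, which gives $\nu[f(n)\ge m(n)]\to0$. But $\nu[f(n)<m(n)]<1/2$. This contradicts subadditivity.

*Step 2: each $B_f$ with $f=g\circ\pi$ is a measure algebra.* Otherwise (F4) gives $\delta>0$ such that $B_f$ has partitions of unity of every finite size whose pieces all have submeasure at least $\delta$.

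For $k\in\omega^\omega$ with positive values, use such a partition of size $k(n)$ for each $n$. This gives a function $v_k:X\to\prod_nk(n)$, which is a Borel function of $f$, with
$$\nu[v_k(n)=i]\ge\delta\qquad\text{for all }n\text{ and all }i<k(n).$$
The range of $v_k$ has size at most $\kappa$. If $w(n)<k(n)$ infinitely often, then $\limsup_n[v_k(n)=w(n)]\ne0$. So $w$ is infinitely often equal to some member of that range.

Let $k$ run through an unbounded family of size at most $\kappa$. We obtain at most $\kappa$ reals such that every $w\in\omega^\omega$ is infinitely often equal to one of them. By (F5), $\operatorname{non}(\mathcal M)\le\kappa$, a contradiction.

*Step 3.* Using $\mathfrak b_h,\mathfrak d_h\ge\kappa$, recursively choose $y_\alpha,z_\alpha\in\prod_nh(n)$ for $\alpha<\kappa$ so that
$$y_\alpha\ne^*z_\beta\iff\alpha\le\beta .$$
Put $g(\alpha)=(y_\alpha,z_\alpha)$ and $f=g\circ\pi$. By Step 2 there is a Borel probability measure $\mu$ with $\mu(A)=0$ iff $f^{-1}(A)\in I$. The range of $g$ has full outer measure.

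Consider the Borel set
$$D=\{((y,z),(y',z')):y\ne^*z'\}.$$
At every point of the range of $g$, its vertical section has measure one and its horizontal section has measure zero. By Fubini's theorem, $D$ has product measure both one and zero, a contradiction. ∎

## 5. The Cohen alternative

The next proposition is a form of Shelah's theorem that only Cohen forcing commutes with Cohen forcing [S3, §9]. We prove the version we need.

**Proposition 6.** *Suppose every union of $\operatorname{non}(\mathcal M)$ null sets is null. Then every $B_f$ has a countable dense subset.*

*Proof.* Assume $f:X\to2^\omega$ and fix a code for it. By (F1), the code defines a name $\dot f$ for the reinterpreted $Q$ in every forcing extension.

**Claim.** For every poset $P$, the iteration $P*\dot Q$ forces that the $P$-generic filter is generic over $V[\dot f]$.

Suppose not. By reflection, there is a countable transitive model $M$ of enough set theory, containing the codes for $Q$ and $f$, in which some condition $(s,\dot q)\in P*\dot Q$ forces the contrary. Let $\mathcal G$ be the Polish space of $M$-generic filters on $P$ containing $s$. The map $H\mapsto q_H=\dot q^H$ is a Borel map from $\mathcal G$ to $Q$.

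For $H\in\mathcal G$, let $Y_H$ be the set of $x\in X_{q_H}$ such that
$$\{q\in Q\cap M[H]:x\in X_q\}$$
is generic over $M[H]$ and evaluates $\dot f$ as $f(x)$. The model $M[H]$ is countable and its maximal antichains of $Q$ are really maximal. So $X_{q_H}\setminus Y_H$ is null.

If $x\in Y_H$, then $H$ is not generic over the countable model $M[f(x)]$. Therefore
$$\{H:x\in Y_H\}\text{ is meager for every }x.\tag{4}$$

Let $E\subseteq\mathcal G^\omega\times\mathcal G$ be the coanalytic set of pairs $((H_n)_n,H)$ such that $\{q_{H_n}:n<\omega\}$ is predense below $q_H$. This set is nonmeager. Otherwise, add mutually Cohen generic points $H_\xi\in\mathcal G$ for $\xi<\omega_1$. For each infinite $\xi$, the condition $q_{H_\xi}$ would have an extension incompatible with all earlier $q_{H_\zeta}$. These extensions would form an uncountable antichain, contrary to (F1).

By Kuratowski–Ulam, fix $H^*$ whose section of $E$ is nonmeager. Choose a nonmeager subset $S$ of that section with $|S|\le\operatorname{non}(\mathcal M)$. For each $(H_n)_n\in S$, the set $Y_{H^*}\setminus\bigcup_nY_{H_n}$ is null. By hypothesis, some $x\in Y_{H^*}$ avoids all these null sets.

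Every sequence in $S$ then has a coordinate in the meager set (4) for this $x$. So $S$ is meager. This contradiction proves the claim.

Now let $H$ be generic for $P=\operatorname{Coll}(\omega,\mathfrak c)$. In $V[H]$, let $B'$ be the complete subalgebra generated by $\dot f$ in the completion of the reinterpreted $Q$. We show that the nonzero values $[\![\dot f\in C]\!]$, for Borel sets $C$ coded in $V$, are dense in $B'$.

Let $A=\dot A^H$ be a Borel set with $[\![\dot f\in A]\!]\ne0$. Take $G$ generic for $Q$ over $V[H]$ with $r=\dot f^G\in A$. By the claim, some $s\in H$ forces over $V[r]$ that $r\in\dot A$. By (F1), $r$ is $B_f$-generic over $V$. So some Borel set $C\ni r$ coded in $V$ forces this assertion about $s$.

The claim applies to every $Q$-generic filter over $V[H]$. So whenever the value of $\dot f$ lies in $C$, it lies in $A$. Thus $0\ne[\![\dot f\in C]\!]\le[\![\dot f\in A]\!]$, as required.

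In $V[H]$ there are only countably many such $C$. Let $\dot g$ name a real that lists $\dot f$ on its even coordinates and the truth values of the statements $\dot f\in C$ on its odd coordinates. Projecting conditions to $B'$, we obtain:

$(\dagger)$ For each $p\in Q$ there is $u$ with $[\![u\subseteq\dot g]\!]\ne0$ such that $p$ is compatible with every nonzero $[\![v\subseteq\dot g]\!]$ with $v\supseteq u$.

For codes, $(\dagger)$ is a $\Pi^1_1$ property, because it involves only compatibility of pairs. So the existence of a code $\dot g$ with even part $\dot f$ satisfying $(\dagger)$ is $\Sigma^1_2$, and it holds in $V$.

There, $(\dagger)$ says that the countable algebra generated by the values $[\![u\subseteq\dot g]\!]$ is a regular subalgebra of $B$. Hence it is dense in $B_g$. Since $B_f\subseteq B_g$, its projection to $B_f$ is a countable dense subset of $B_f$. ∎

## 6. Proof of Theorem 1

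Since $B$ is atomless, singletons are null. Given a positive set $A$, let $\kappa$ be least such that some positive subset of $A$ is a union of $\kappa$ null sets. On that subset, and on all its positive subsets, $I$ is $\kappa$-uniform.

So there is a countable maximal antichain of conditions, on each of which $I$ is $\kappa$-uniform for some $\kappa$. Restriction to a condition preserves the hypotheses of the theorem. Work for the moment on one of these pieces.

**Suppose the piece is not weakly distributive.** By (F2), there are a positive set and a function on it under which meager sets have null preimages. By $\kappa$-completeness, $\operatorname{cov}(\mathcal M)\ge\kappa$. Proposition 5 and (F5) give
$$\operatorname{non}(\mathcal M)<\kappa\le\operatorname{cov}(\mathcal M).\tag{5}$$

**Suppose the piece is weakly distributive.** By (F3) it carries a Maharam submeasure $\nu$. It is atomless, so for each $n$ it has a finite partition into $h(n)\ge2$ sets of submeasure at most $2^{-n}$. Let $u(x)(n)$ be the index of the part containing $x$.

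For every $w\in\prod_nh(n)$, countable subadditivity gives $u(x)\ne^*w$ almost everywhere. So $\mathfrak b_h\ge\kappa$. Proposition 5 and (2) give
$$\operatorname{cov}(\mathcal M)\le\mathfrak d_h<\kappa\le\mathfrak b_h\le\operatorname{non}(\mathcal M).\tag{6}$$

We show that the piece is a measure algebra. The construction is related to the failure of Fubini's theorem for submeasures in [FZ].

If the piece is not a measure algebra, then by (F4) and the ccc there is $a\ne0$ with $\varepsilon(b)>0$ for all $0\ne b\le a$. Split $\omega$ into infinitely many infinite sets. For each of these sets $W$, build a finitely branching tree whose nodes $t$ carry distinct numbers $n_t\in W$ and elements $a_t\le a$, as follows.

Start with $a_\emptyset=a$. Given $a_t$, partition it into elements $b_{t,i}$, for $i<h(n_t)$, with $\nu(b_{t,i})\ge\varepsilon(a_t)/2$. Put $a_{t^\frown i}=a_t\setminus b_{t,i}$.

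Define $v:X\to\prod_nh(n)$ so that $v(x)(n_t)=i$ almost everywhere on $b_{t,i}$, for all nodes of all the trees.

Let $w\in\prod_nh(n)$. In the tree for $W$, follow the branch given by $t_{k+1}=t_k{}^\frown w(n_{t_k})$. The elements removed along this branch are disjoint, so their submeasures tend to $0$. Hence $\varepsilon(a_{t_k})\to0$. Since $\varepsilon$ is monotone, the choice of $a$ gives $\bigwedge_ka_{t_k}=0$.

So, almost everywhere on $a$, the real $v(x)$ agrees with $w$ at some point of each $W$, and hence infinitely often. By $\kappa$-completeness, $\mathfrak d_h\ge\kappa$. This contradicts (6).

**Conclusion.** Statements (5) and (6) are incompatible, even for different values of $\kappa$. So all the pieces are of the same kind.

If all are weakly distributive, then $B$ is a countable product of measure algebras, and hence a measure algebra. Otherwise (5) holds on every piece. Then unions of $\operatorname{non}(\mathcal M)$ null sets are null, and Proposition 6 gives alternative 2.

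Finally, if $B$ were countably generated, it would be the random algebra or the Cohen algebra. Gitik and Shelah proved that neither has the form $\mathcal P(X)/I$ for a σ-ideal $I$ [GS1]. ∎

## 7. Two consequences

The first extends the Gitik–Shelah theorem from measures to submeasures. In particular it applies to Talagrand's algebra [Ta].

**Corollary 7 (ZFC).** *No atomless countably generated Maharam algebra is isomorphic to $\mathcal P(X)/I$ for a σ-ideal $I$.*

*Proof.* The metric $\nu(a\mathbin\triangle b)$ makes the algebra a Polish space with continuous Boolean operations. So its nonzero elements form a Suslin ccc forcing satisfying (T). Apply Theorem 1. ∎

The second generalizes Lusin's splitting theorem for measure and category.

**Corollary 8.** *Let $Q$ be an atomless Suslin ccc forcing generated by a real $\dot r\in2^\omega$, and assume (T) or PD. Let $J$ be the σ-ideal generated by the Borel sets that $\dot r$ is forced to avoid. Then every $X\subseteq2^\omega$ has a partition $X=X_0\cup X_1$ such that, for every Borel set $A$,*
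$$X\cap A\notin J\ \Longrightarrow\ X_0\cap A\notin J\ \text{ and }\ X_1\cap A\notin J.$$

*Proof.* By the ccc, every set has a Borel envelope, meaning a Borel superset that is least modulo $J$.

Let $Y\notin J$. If every subset of $Y$ were relatively Borel modulo $J$, then $\mathcal P(Y)/J$ would be the completion of $Q$ below the envelope of $Y$. This contradicts Theorem 1. So $Y$ splits into two sets whose envelopes have $J$-positive intersection.

Apply this to the positive Borel traces on $X$. Below the envelope of $X$, we obtain densely many Borel sets $C$ for which $X\cap C$ splits into two sets, each with envelope $C$. Take a countable maximal antichain of such sets, make it disjoint, and combine the splittings. ∎

## References

- [BJ] T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
- [FZ] I. Farah, J. Zapletal, Between Maharam's and von Neumann's problems, *Math. Res. Lett.* 11 (2004).
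- [Fr] D. H. Fremlin, *Measure Theory*, vol. 5, Chapter 54.
- [GS1] M. Gitik, S. Shelah, Forcings with ideals and simple forcing notions, *Israel J. Math.* 68 (1989).
- [GS2] M. Gitik, S. Shelah, More on simple forcing notions and forcings with ideals, *Ann. Pure Appl. Logic* 59 (1993).
- [GS3] M. Gitik, S. Shelah, More on real-valued measurable cardinals and forcing with ideals, *Israel J. Math.* 124 (2001).
- [Ha] J. Harrison, Recursive pseudo-well-orderings, *Trans. Amer. Math. Soc.* 131 (1968).
- [Je] T. Jech, *Set Theory*, 3rd ed., Springer, 2003.
- [JS] H. Judah, S. Shelah, Souslin forcing, *J. Symbolic Logic* 53 (1988).
- [KR] N. Kalton, J. Roberts, Uniformly exhaustive submeasures and nearly additive set functions, *Trans. Amer. Math. Soc.* 278 (1983).
- [Ke] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
- [KS] A. Kumar, S. Shelah, A transversal of full outer measure, *Adv. Math.* 321 (2017).
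- [Mo] Y. Moschovakis, *Descriptive Set Theory*, 2nd ed., AMS, 2009.
- [S1] S. Shelah, How special are Cohen and random forcings, *Israel J. Math.* 88 (1994); arXiv:math/9303208.
- [S2] S. Shelah, On what I do not understand (and have something to say): Part I, *Fund. Math.* 166 (2000); arXiv:math/9906113.
- [S3] S. Shelah, Properness without elementaricity, *J. Appl. Anal.* 10 (2004); arXiv:math/9712283.
- [S4] S. Shelah, Note on ω-nw-nep forcing notions, arXiv:math/0303293.
- [St] J. Stern, On Lusin's restricted continuum problem, *Ann. of Math.* 120 (1984).
- [Ta] M. Talagrand, Maharam's problem, *Ann. of Math.* 168 (2008).
- [Ve] B. Veličković, ccc forcing and splitting reals, *Israel J. Math.* 147 (2005).
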